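# A short proof of the universal central extension theorem for Hamiltonian vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssens and Vizman proved that $\Omega^1(X)/\delta\Omega^2(X)$ is the universal central extension of the Lie algebra of Hamiltonian vector fields on a connected symplectic manifold $X$. We give a short elementary proof. It rests on a three-term identity satisfied by every 2-cocycle of every Poisson algebra. The proof works directly for vector-valued cocycles, so it also removes a finiteness hypothesis from the theorem.

## 1. Introduction

Let $(X,\omega)$ be a connected, second countable symplectic manifold of dimension $2n\ge 2$. Put $\mu=\omega^n/n!$, and write $\int f$ for $\int_X f\mu$. The spaces $A=C^\infty(X)$ and $\Omega^k=\Omega^k(X)$ carry their Fréchet topologies. Their compactly supported versions $A_c$ and $\Omega^k_c$ carry their LF topologies. Locally convex spaces are Hausdorff, but need not be complete.

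Our conventions are $i_{X_f}\omega=-df$ and $\{f,g\}=\omega(X_f,X_g)=X_fg$. The map $f\mapsto X_f$ identifies $A/\mathbb R$ with the Fréchet Lie algebra $\mathrm{ham}(X)$. Let $\Lambda$ be contraction with the Poisson bivector, so that $\Lambda(df\wedge dg)=\{f,g\}$. Let $\delta=\Lambda d-d\Lambda$ be the Koszul–Brylinski differential.

A continuous central extension $\mathfrak e\to\mathfrak g$ of locally convex Lie algebras is *linearly split* if it has a continuous linear section. It is *universal* if, in addition, it has a unique continuous homomorphism over $\mathfrak g$ to every linearly split central extension of $\mathfrak g$.

**Theorem A.** *The space $\mathfrak u=\Omega^1/\delta\Omega^2$, with bracket $[\bar\alpha,\bar\beta]=\overline{\delta\alpha\,d\delta\beta}$, is a perfect Fréchet Lie algebra. The map*
$$\pi:\mathfrak u\to\mathrm{ham}(X),\qquad \pi(\bar\alpha)=X_{\delta\alpha},$$
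*is the universal central extension. Its kernel $\ker(d\delta)/\delta\Omega^2$ is the centre of $\mathfrak u$. If $X$ is noncompact, then $\delta:\mathfrak u\to A$ is the universal central extension of $A$, with kernel isomorphic to $H^{2n-1}_{\rm dR}(X)$.*

We deduce this from a description of all cocycles.

**Theorem B.** *Let $\mathfrak a$ be a locally convex space. The formula*
$$\psi(f,g)=S(f\,dg)$$
*gives a bijection between continuous Lie algebra 2-cocycles $\psi:A\times A\to\mathfrak a$ and continuous linear maps $S:\Omega^1\to\mathfrak a$ vanishing on $\delta\Omega^2$. The same holds for $A_c,\Omega^1_c,\Omega^2_c$.*

**Corollary C.** *The cocycles $\psi_\alpha(f,g)=\int f\,\alpha(X_g)$, for closed 1-forms $\alpha$, induce isomorphisms in continuous cohomology*
$$H^1_{\rm dR}(X)\cong H^2(A_c,\mathbb R),\qquad H^1_{{\rm dR},c}(X)\cong H^2(A,\mathbb R),$$
$$\{\alpha\in\Omega^1_c: d\alpha=0\}\big/\{dh: h\in A_c,\ \textstyle\int h=0\}\ \cong\ H^2(\mathrm{ham}(X),\mathbb R).$$
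*The last space is $H^1_{\rm dR}(X)$ if $X$ is compact. Otherwise it is isomorphic to $H^1_{{\rm dR},c}(X)\oplus\mathbb R$, where the extra line is spanned by the class of the Kostant–Souriau cocycle $\{f,g\}(x_0)$.*

### Previous work

The description of $H^2$ goes back to Kirillov for surfaces and to Roger [Ro] in general; see [JV, §1]. It was proved by Janssens and Vizman [JV, Theorems 4.15–4.17]. They also proved Theorem A [JV, Theorem 5.6, Corollary 5.8], with one restriction: the universal property is obtained when either the kernel of the target extension or $H^{2n-1}_{\rm dR}(X)$ is finite-dimensional. Theirs is the only proof I know of. It is the one outlined in the survey [JV2] and cited in the later papers [JRV, JW].

That proof first shows that a scalar cocycle is local. Using the Schwartz kernel theorem and Peetre's theorem, it writes the cocycle as a differential operator of unknown order with distribution coefficients. A multi-index computation in Darboux coordinates then eliminates all orders above one. The passage to Theorem A uses the computation of $H^2$, covering dimension theory (for perfectness), and Neeb's existence theorem for universal central extensions [Ne].

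### What is new

The new ingredient is the identity
$$\psi(h,p^2w)-2\psi(ph,pw)+\psi(p^2h,w)=0,\qquad w=\{q,p\},$$
whose proof is a few lines of algebra. Where $w=1$, it is the double-commutator condition for an operator to have order at most one. It replaces the kernel theorem, Peetre's theorem and the multi-index computation. The analysis that remains in Theorem B is polynomial approximation.

Since the argument applies to any $\mathfrak a$, the universal homomorphism can simply be written down. We need no prior computation of $H^2$, no existence theorem and no assumption on $H^{2n-1}_{\rm dR}(X)$. We also do not need dimension theory.

No result of [JV] is assumed, and borrowed ideas are credited where they occur. The further deduction in [JV, §6] of $H^2$ for symplectic vector fields from Corollary C is unchanged, and we do not repeat it.

## 2. Standard facts about forms

**(F1)** We have $\delta^2=0$, and [Br]
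$$\delta(f\,dg)=\{f,g\},\qquad \delta(f\,dg\wedge dh)=\{f,g\}\,dh-\{f,h\}\,dg-f\,d\{g,h\}.$$
Writing $\omega=\sum dq_i\wedge dp_i$ locally gives $\Lambda\omega=n$ and $\delta(f\omega)=-df$.

**(F2)** The symplectic star operator $*:\Omega^k\to\Omega^{2n-k}$ comes from a bundle isomorphism and turns $\delta$ into $\pm d$ [Br]. On 1-forms, $*\beta=\beta\wedge\omega^{n-1}/(n-1)!$ and $d{*\beta}=(\delta\beta)\mu$. The exact forms are the closed forms with zero periods, so $\delta\Omega^2$ is a closed subspace of $\Omega^1$.

**(F3)** Choose an embedding $(y_1,\dots,y_N):X\to\mathbb R^N$. Let $v_i$ be the orthogonal projection of the $i$-th basis vector onto $TX$. Then
$$\alpha=\sum_i\alpha(v_i)\,dy_i\qquad\text{for all }\alpha\in\Omega^1,$$
and similarly for 2-forms. So the forms $f\,dg$ span $\Omega^1$, and the forms $f\,dg\wedge dh$ span $\Omega^2$. By cutting off the $y_i$, the same holds for forms and functions with compact support in any open set.

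**(F4)** Let $U\subset X$ be connected and open, and let $f\in C_c^\infty(U)$ satisfy $\int f=0$. Since $H^{2n}_{{\rm dR},c}(U)=\mathbb R$, (F2) gives $f\in\delta\Omega^1_c(U)$. By (F3) and (F1), $f$ is a finite sum of brackets of elements of $C^\infty_c(U)$. This is a result of [ALD].

**(F5)** Let $A_0=\{f\in A:\int f=0\}$ if $X$ is compact, and $A_0=A$ otherwise. There is a continuous linear map $R:A_0\to\Omega^1$ with $\delta Rf=f$.

By (F2), the last fact says that exact top-degree forms have primitives depending linearly and continuously on them. It is a special case of the splitting of the de Rham complex, which [JV] quotes from [Pa]. For completeness we prove it in the appendix. It is used only in Section 5.

## 3. The identity

A 2-cocycle on a Poisson algebra is an alternating bilinear map $\psi$ into a vector space such that
$$\psi(\{u,a\},b)+\psi(a,\{u,b\})=\psi(u,\{a,b\}).\tag{1}$$

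**Lemma.** *Let $\psi$ be a 2-cocycle on a real commutative Poisson algebra, with or without unit. For all elements $h,p,q$, and $w=\{q,p\}$,*
$$\psi(h,p^2w)-2\psi(ph,pw)+\psi(p^2h,w)=0.\tag{2}$$

*Proof.* The Leibniz rule gives
$$\{fg,h\}+\{gh,f\}+\{hf,g\}=0.\tag{3}$$
Consider the same expression for $\psi$, the symmetric trilinear map
$$T(f,g,h)=\psi(fg,h)+\psi(gh,f)+\psi(hf,g).$$
Sum (1) over $(a,b)=(fg,h),(gh,f),(hf,g)$. By (3) the right sides add up to zero, so $T$ is invariant:
$$T(\{u,f\},g,h)+T(f,\{u,g\},h)+T(f,g,\{u,h\})=0.$$
In particular, $T(\{u,f\},p,p)=-2T(f,\{u,p\},p)$.

Now apply $T(\,\cdot\,,p,p)$ to the relation $\{pq,h\}=\{p,qh\}+\{q,ph\}$, which is (3) again. Since $\{pq,p\}=pw$, $\{p,p\}=0$ and $\{q,p\}=w$, we get
$$T(h,pw,p)=T(ph,w,p).$$
Written out, this reads
$$\psi(phw,p)+\psi(p^2w,h)+\psi(ph,pw)=\psi(phw,p)+\psi(pw,ph)+\psi(p^2h,w),$$
which is (2). ∎

The map $T$ is the Hochschild coboundary of $\psi$, familiar from cyclic cohomology [Co].

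## 4. Proof of Theorem B

Suppose that $S$ is continuous and $S\delta=0$. By (F1), $S$ kills exact forms, so $S(f\,dg)$ is alternating. The formula for $\delta(f\,dg\wedge dh)$ then gives (1). This cocycle is continuous because $(f,g)\mapsto f\,dg$ is continuous; for the LF topologies see [Gl, Proposition 8.2]. It determines $S$ by (F3).

It remains to construct $S$ from $\psi$. In Steps 1–4, $\psi$ is a continuous cocycle on $A_c$.

### Step 1. Locality

*We claim that $\psi(f,g)=0$ if $f$ and $g$ have disjoint supports.*

Let $U,V$ be disjoint nonempty connected open sets, and let $f\in C_c^\infty(U)$ and $g\in C_c^\infty(V)$. If $\int g=0$, then by (F4) $g$ is a sum of brackets of functions that commute with $f$. So $\psi(f,g)=0$ by (1). (This observation is taken from [JV, Proposition 4.2].) The same holds if $\int f=0$. Hence
$$\psi(f,g)=c(U,V)\,\textstyle\int f\,\int g$$
for a vector $c(U,V)\in\mathfrak a$ independent of $f$ and $g$.

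This vector does not change when $U$ and $V$ shrink. It therefore defines a locally constant function $c(x,y)$ on the complement of the diagonal in $X\times X$, with $c(y,x)=-c(x,y)$. That complement is connected, because the diagonal has codimension $2n\ge2$. So $c=0$.

For general $f,g$, choose disjoint open neighbourhoods of their supports. Each support meets only finitely many components of its neighbourhood, so the claim follows by bilinearity.

### Step 2. The Leibniz rule

By Step 1, $\psi(h,f)$ depends only on the germ of $f$ along $\operatorname{supp}h$. So for any $f$ that is defined and smooth near $\operatorname{supp}h$, we may set $\psi(h,f)=\psi(h,\chi f)$, where $\chi$ is a cutoff equal to $1$ near $\operatorname{supp}h$. Put
$$\lambda(h)=\psi(h,1),\qquad \varphi(h,f)=\psi(h,f)-\lambda(hf).$$
*We claim that*
$$\varphi(h,fg)=\varphi(hf,g)+\varphi(hg,f).\tag{4}$$
By cutting off and polarizing, it suffices to show that
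$$Q_h(p):=\varphi(h,p^2)-2\varphi(hp,p)=\psi(h,p^2)-2\psi(ph,p)+\psi(p^2h,1)$$
vanishes for all $h,p\in A_c$. Fix $p$. By a partition of unity, it suffices to show that each $x\in X$ has a neighbourhood $U$ such that $Q_h(p)=0$ for all $h\in C_c^\infty(U)$.

If $dp(x)\ne0$, straighten the vector field $X_p$ near $x$. This gives $q\in A_c$ with $\{q,p\}=1$ on a neighbourhood $U$ of $x$. For $h\in C_c^\infty(U)$, identity (2) says exactly that $Q_h(p)=0$.

If $dp(x)=0$, choose $r\in A_c$ with $dr(x)\neq0$. Then the first case applies to each term on the right of
$$2Q_h(p)=Q_h(p+r)+Q_h(p-r)-2Q_h(r).$$
This proves (4).

### Step 3. Construction of $S$

We use the usual argument that a continuous derivation factors through $d$; compare [Co, Ma]. Let $(U;x^1,\dots,x^{2n})$ be a chart. Consider the set of $f\in C^\infty(U)$ such that
$$\varphi(h,f)=\sum_i\varphi(h\,\partial_if,\,x^i)\qquad\text{for all }h\in C_c^\infty(U).\tag{5}$$
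It contains $1$ and the coordinates. It is a subalgebra by (4), and it is closed because $\psi$ is continuous. Polynomials are dense in $C^\infty(U)$, so (5) holds for every $f$.

Take a locally finite partition of unity $\rho_j\in C_c^\infty(U_j)$, where the $(U_j;x_j^i)$ are charts. Define
$$S(\alpha)=\sum_{j,i}\varphi\big(\rho_j\,\alpha(\partial/\partial x^i_j),\,x^i_j\big),\qquad\alpha\in\Omega^1_c.$$
On forms supported in a fixed compact set, this is a finite sum of continuous linear maps. So $S$ is continuous. By (5), $S(f\,dg)=\sum_j\varphi(\rho_jf,g)=\varphi(f,g)$. That is,
$$\psi(f,g)=S(f\,dg)+\lambda(fg)\qquad(f,g\in A_c).\tag{6}$$

### Step 4. $\lambda=0$ and $S\delta=0$

We compute $S(df)$ in two ways. This is a coordinate-free version of the last step of [JV, Lemma 4.11].

Since $\psi$ is alternating, (6) gives $S(d(fg))=-2\lambda(fg)$. Taking $g=1$ on $\operatorname{supp}f$, we obtain
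$$S(df)=-2\lambda(f).\tag{7}$$

Next, $\lambda$ kills every bracket $\{a,b\}$ with $a,b\in A_c$, by (1) with $u=1$ near both supports. Insert (6) into the cocycle identity $\psi(\{f,g\},h)-\psi(\{f,h\},g)-\psi(f,\{g,h\})=0$. By (F1), the $S$-terms add up to $S(\delta(f\,dg\wedge dh))$. The argument of $\lambda$ is
$$\{f,g\}h-\{f,h\}g-f\{g,h\}=\{fh,g\}-\{fg,h\}+f\{g,h\},$$
so the $\lambda$-terms add up to $\lambda(f\{g,h\})$. By (F3),
$$S(\delta\beta)=-\lambda(\Lambda\beta)\qquad\text{for all }\beta\in\Omega^2_c.\tag{8}$$
For $\beta=f\omega$, this says $S(df)=n\lambda(f)$. Together with (7), it gives $(n+2)\lambda=0$. Thus $\lambda=0$, and (6) and (8) prove the theorem for $A_c$.

### Step 5. Arbitrary supports

Now let $\psi$ be a continuous cocycle on $A$, and let $S_c$ correspond to its restriction to $A_c$. With the notation of (F3), define a continuous linear map on $\Omega^1$ by
$$S(\alpha)=\sum_i\psi(\alpha(v_i),y_i).$$
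Choose $\chi_k\in A_c$ that are eventually equal to $1$ near each compact set. For $\alpha\in\Omega_c^1$,
$$S(\alpha)=\lim_k\sum_i\psi(\alpha(v_i),\chi_ky_i)=\lim_k\sum_iS_c\big(\alpha(v_i)\,d(\chi_ky_i)\big)=S_c(\alpha).$$
So the identities $\psi(f,g)=S(f\,dg)$ and $S(\delta\beta)=0$ hold for compactly supported arguments. By density they hold for all arguments. ∎

## 5. Proof of Theorem A

**The extension.** By (F2), $\mathfrak u$ is a Fréchet space. The quotient map $\Omega^1\to\mathfrak u$ gives a cocycle $\Psi(f,g)=\overline{f\,dg}$, which vanishes if either argument is constant. By definition and (F1),
$$[u,v]=\Psi(\delta u,\delta v),\qquad \delta[u,v]=\{\delta u,\delta v\}.$$
Hence the bracket is continuous and alternating, and its Jacobi identity follows from the cocycle identity for $\Psi$. The maps $\delta$ and $\pi$ are homomorphisms with central kernels. These kernels are $\ker\delta/\delta\Omega^2\cong H^{2n-1}_{\rm dR}(X)$ and $\ker(d\delta)/\delta\Omega^2$.

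The second kernel is the whole centre of $\mathfrak u$, because $\mathrm{ham}(X)$ has trivial centre. Indeed, if $\{f,g\}$ is constant for all $g$, then it is zero for all $g$ of small support, so $X_f=0$.

A continuous linear section of $\pi$ is $X_f\mapsto\overline{Rf}$, with $R$ from (F5). Here $f$ is normalized by $\int f=0$ if $X$ is compact, and by $f(x_0)=0$ at a fixed point $x_0$ otherwise. In the noncompact case, $f\mapsto\overline{Rf}$ is a section of $\delta$.

**Perfectness.** By (F5), any $f,g\in A$ agree up to constants with $\delta u,\delta v$ for some $u,v\in\mathfrak u$. Then $\overline{f\,dg}=[u,v]$. These classes span $\mathfrak u$ by (F3).

**Universality.** Let $\mathfrak e\to\mathrm{ham}(X)$ be a central extension with kernel $\mathfrak a\subset\mathfrak e$ and continuous linear section $\sigma$. Then
$$\psi(f,g)=[\sigma X_f,\sigma X_g]-\sigma X_{\{f,g\}}$$
is a continuous $\mathfrak a$-valued cocycle on $A$. By Theorem B, $\psi=S\circ\Psi$ for a continuous linear map $S:\mathfrak u\to\mathfrak a$. The map $\Phi=S+\sigma\pi$ is continuous and lifts $\pi$. It is a homomorphism, since
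$$\Phi[u,v]=\psi(\delta u,\delta v)+\sigma[\pi u,\pi v]=[\sigma\pi u,\sigma\pi v]=[\Phi u,\Phi v].$$
Two homomorphisms lifting $\pi$ differ by a map into the centre of $\mathfrak e$, so they agree on brackets. Since $\mathfrak u$ is perfect, they are equal.

For noncompact $X$, the same argument applies to $\delta:\mathfrak u\to A$, with $\psi(f,g)=[\sigma f,\sigma g]-\sigma\{f,g\}$. ∎

## 6. Proof of Corollary C

We use de Rham's theorem on currents, that is, forms with distribution coefficients [dR, Chapter IV]. It says that the inclusion of smooth forms into currents induces an isomorphism in cohomology, both with and without compact supports. In particular, a distribution $H$ is smooth if $dH$ is smooth.

By (F2), the continuous functionals on $\Omega^1_c$ are the maps
$$S_\alpha(\beta)=\int_X{*\beta}\wedge\alpha,$$
where $\alpha$ is a uniquely determined current of degree 1. The continuous functionals on $\Omega^1$ correspond to compactly supported $\alpha$. The condition $S_\alpha\delta=0$ means $d\alpha=0$, and $S_\alpha(f\,dg)=\psi_\alpha(f,g)$. For a distribution $H$, integration by parts gives
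$$\psi_{dH}(f,g)=\textstyle\int H\{f,g\}.$$
So Theorem B identifies the scalar cocycles on $A_c$ with the closed currents of degree 1, and the coboundaries with the exact ones. The same holds for $A$, with compactly supported currents. This gives the first two isomorphisms.

Every continuous cocycle on $A$ kills constants, by Theorem B. Thus $\mathrm{ham}(X)$ has the same cocycles as $A$. Its coboundaries are the $\psi_{dH}$ with $H$ compactly supported and $\int H=0$.

Every compactly supported closed current of degree 1 can be written as $\alpha+dH$, with $\alpha$ smooth and closed, and with $\alpha$ and $H$ compactly supported. Choose $h\in A_c$ with $\int h=\int H$. Replacing $(\alpha,H)$ by $(\alpha+dh,H-h)$ arranges $\int H=0$. So the third map is surjective. It is injective because $\alpha=dH$ with $\alpha$ smooth forces $H$ to be smooth.

If $X$ is compact, the condition $\int h=0$ can be met by adding a constant to $h$, so the quotient is $H^1_{\rm dR}(X)$. Otherwise $d$ is injective on $A_c$, so the quotient maps onto $H^1_{{\rm dR},c}(X)$ with a one-dimensional kernel. This kernel is spanned by the class of $\psi_{dH}$, for any compactly supported $H$ with $\int H=1$. The point mass at $x_0$ gives the Kostant–Souriau cocycle. ∎

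**Remark (disconnected manifolds).** Theorems 4.15 and 4.16 of [JV] are worded without a connectedness hypothesis, but one is needed. For distinct components $X_i,X_j$, the formula
$$\int_{X_i}f\mu\int_{X_j}g\mu-\int_{X_j}f\mu\int_{X_i}g\mu$$
defines a cocycle on $A_c$, which extends continuously to $A$ exactly when both components are compact. It is not local, whereas all coboundaries and all $\psi_\alpha$ are. These cross terms are the only correction. Indeed, the first part of Step 1 determines a cocycle on each pair of distinct components, and Theorem B determines it on each single component.

## Appendix. Proof of (F5)

Choose a locally finite cover $U_1,U_2,\dots$ of $X$ by relatively compact open sets diffeomorphic to $\mathbb R^{2n}$. Choose a partition of unity $\rho_j\in C_c^\infty(U_j)$, and functions $b_j\in C_c^\infty(U_j)$ with $\int b_j=1$.

The homotopy operator of the compactly supported Poincaré lemma is given by iterated integrals [BT, §4]. Through (F2), it yields continuous linear maps $R_j$ from $\{f\in C_c^\infty(U_j):\int f=0\}$ to $\Omega^1_c(U_j)$ with $\delta R_jf=f$. Put $m_j(f)=\int\rho_jf$ and
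$$Rf=\sum_j\Big(R_j\big(\rho_jf-m_j(f)b_j\big)+m_j(f)\gamma_j\Big),$$
where the 1-forms $\gamma_j$ are chosen as follows.

If $X$ is compact, the cover is finite. By (F4), choose $\gamma_j$ with $\delta\gamma_j=b_j-b_1$. Then $\delta Rf=f-(\int f)b_1=f$ for $f\in A_0$.

If $X$ is noncompact, it suffices to find $\gamma_j$ with $\delta\gamma_j=b_j$ whose supports form a locally finite family. Join $i$ and $j$ by an edge if $U_i\cap U_j\neq\emptyset$. The resulting graph is connected, infinite and locally finite. For each oriented edge, (F4) gives $\gamma_{ij}\in\Omega^1_c(U_i\cup U_j)$ with $\delta\gamma_{ij}=b_i-b_j$.

Deleting the vertices $1,\dots,k$ leaves finitely many components. So, by König's lemma, all but finitely many vertices start an infinite simple path avoiding $1,\dots,k$. For each $j$, choose an infinite simple path $j=j_0,j_1,\dots$ whose least vertex is as large as possible. This least vertex tends to infinity with $j$. Hence the forms $\gamma_j=\sum_{r\geq0}\gamma_{j_rj_{r+1}}$ have locally finite supports, and $\delta\gamma_j=b_j$ by telescoping. ∎
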